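\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\calJ{\mathcal{J}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calT{\mathcal{T}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}

\DeclareMathOperator{\Ass}{\textsl{Ass}}
\DeclareMathOperator{\Lie}{\textsl{Lie}}
\DeclareMathOperator{\PL}{\textsl{PreLie}}
\DeclareMathOperator{\CL}{\textsl{CycLie}}

\begin{document}

\title{Cyclic Lie elements inside the pre-Lie operad}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chapoton's conjecture that the pre-Lie operad is the free Lie algebra on the free operad generated by cyclic Lie elements. The proof consists of one congruence for the pre-Lie product of two Lie elements, followed by a count of dimensions. It gives explicit generators, and corrects the description of the generators in Dotsenko's theorem on this conjecture.
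\end{abstract}

\maketitle

\section*{Introduction}

A pre-Lie algebra is a vector space with a bilinear product $\triangleleft$ such that
\begin{equation}\label{eq:prelie}
a\triangleleft[b,c]=(a\triangleleft b)\triangleleft c-(a\triangleleft c)\triangleleft b,
\end{equation}
where $[b,c]=b\triangleleft c-c\triangleleft b$. This commutator is a Lie bracket, so the operad $\PL$ is a Lie algebra in the category of linear species. Chapoton and Livernet \cite{CL} found a basis of $\PL$ indexed by labelled rooted trees. By results of Foissy \cite{F}, Chapoton \cite{C1}, and Bergeron and Livernet \cite{BLi}, the Lie algebra $\PL$ is free. Bergeron and Loday \cite{BLo} showed that the suboperad generated by $a\bullet b=a\triangleleft b+b\triangleleft a$ is free as well.

Chapoton \cite{C2} proposed a common explanation of these two freeness theorems in terms of the species $\CL$ of cyclic Lie elements, the target of the universal invariant symmetric bilinear form on Lie algebras \cite{GK,K}. He constructed an embedding $\lambda\colon\CL\to\PL$, and conjectured that its image generates a free suboperad, which in turn freely generates the Lie algebra $\PL$. In particular, $\PL\cong\Lie\circ\calT(\CL)$, where $\calT$ is the free operad functor.

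This isomorphism is the main theorem of Dotsenko's paper \cite{D}, the work closest to ours; see Laubie \cite{L} for a version with several pre-Lie products. The argument of \cite{D} presents $\PL$ by the bracket and the product $\bullet$, factorizes tree tensors to define a filtration by $\Lie$-bimodules, and computes in the associated graded bimodule. The generators used there form the species $\calY$ spanned by all elements $u\bullet v$ with $u,v\in\Lie$. That species is too large: it is not isomorphic to $\CL$, and the suboperad it generates is not free (Remark~\ref{rem:Y}). We prove the isomorphism exactly as stated in \cite{D}, and we prove the three assertions accompanying it with $\calY$ replaced by its subspecies $\lambda(\CL)$, which is the form that Chapoton conjectured.

Like \cite{D}, we establish surjectivity and then use Chapoton's comparison of dimensions. For surjectivity, we need no change of presentation and no filtration. We show directly from \eqref{eq:prelie} that once the elements $\lambda(c)$ are set to zero, Lie elements $u,v$ of arities $p,q$ multiply by the rule
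\[
u\triangleleft v=\frac{p}{p+q}\,[u,v].
\]
The rule itself is known: it is the pre-Lie product attached to an invertible derivation \cite{S}, here the grading; for free Lie algebras, see \cite[Sec.~4]{AMP}, where it is credited to Schedler. Our contribution is the observation that Chapoton's elements force it. The freeness theorems recalled above are not used, and follow from the result.

\section{The main theorem}

We work over a field of characteristic zero, and follow \cite{LV} for operads. An element $u$ of the component of an operad indexed by a finite set $I$ is written as a multilinear expression in variables $a_i$, $i\in I$, and $|u|=|I|$ is its arity. Elements that we multiply or pair always have disjoint sets of variables. We use the following facts. The composite $\Lie\to\PL\to\Ass$ is injective, so Lie elements may be viewed in either of the larger operads, and $\dim\Lie(n)=(n-1)!$; both statements are classical. Also, $\dim\PL(n)=n^{n-1}$ by \cite[Th.~1.9]{CL}.

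By definition, $\CL(I)$ is spanned by symbols $(u,v)$, bilinear in Lie elements $u,v$ whose sets of indices partition $I$, subject to the relations
\begin{equation}\label{eq:cyclie}
(u,v)=(v,u),\qquad ([u,v],w)=(u,[v,w]).
\end{equation}
It vanishes for $|I|<2$. For $c\in\CL(I)$ and $i\in I$, there is a unique $c_i\in\Lie(I\setminus\{i\})$ such that $c=(a_i,c_i)$; we recall the reason in step one below. Chapoton's morphism of species is
\[
\lambda\colon\CL\to\PL,\qquad \lambda(c)=\sum_{i\in I}a_i\triangleleft c_i .
\]
It extends to a morphism of operads $\calT(\CL)\to\PL$, and then to a morphism of Lie algebras $\Phi\colon\Lie\circ\calT(\CL)\to\PL$.

\begin{theorem}\label{th:main}
The map $\Phi$ is an isomorphism of Lie algebras
\[
\Lie\circ\calT(\CL)\cong\PL .
\]
Moreover, the image $\calZ$ of $\lambda$ is a subspecies of $\calY$, and
\begin{enumerate}
\item $\lambda$ is an isomorphism from $\CL$ onto $\calZ$;
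\item the suboperad $\calP$ of $\PL$ generated by $\calZ$ is free on $\calZ$;
\item the Lie subalgebra generated by $\calP$ is free on $\calP$, and is the whole of $\PL$.
\end{enumerate}
\end{theorem}

\begin{proof}
The new part of the argument is step two. The content of step one is well known \cite{Dr,K}, and the count in step four is that of \cite[Sec.~9]{C2}; we include both for completeness.

\medskip

\textsl{Step one: recollections on cyclic Lie elements.}
Let $c\in\CL(I)$, with $|I|=n$. The relations \eqref{eq:cyclie} allow us to move the brackets surrounding $a_i$, one at a time, to the other argument, so $c$ can be written as $(a_i,c_i)$.

Send $(u,v)$ to the sum of the $n$ cyclic rotations of the associative polynomial $uv$. Since $[u,v]w-u[v,w]=(uw)v-v(uw)$, this respects \eqref{eq:cyclie} and defines a linear map $N\colon\CL(I)\to\Ass(I)$. If $c=(a_i,c_i)$, the terms of $N(c)$ that begin with $a_i$ add up to $a_ic_i$, and those that end with $a_i$ add up to $c_ia_i$. Thus $c_i$ is unique, and
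\[
\dim\CL(n)=\dim\Lie(n-1)=(n-2)!\,.
\]
Furthermore, $\sum_i a_ic_i=N(c)=\sum_i c_ia_i$, that is, $\sum_i[a_i,c_i]=0$ in $\Lie$. In $\PL$, this reads
\begin{equation}\label{eq:lambda}
\lambda(c)=\sum_{i\in I} a_i\triangleleft c_i=\sum_{i\in I} c_i\triangleleft a_i .
\end{equation}
In particular, $\lambda(c)=\frac12\sum_i a_i\bullet c_i$ belongs to $\calY$.

\medskip

\textsl{Step two: the product of two Lie elements.}
Let $\calJ\subset\PL$ be the subspecies spanned by the partial compositions $f\circ_j z$ with $f\in\PL$ and $z\in\calZ$. It contains $\calZ$, and is stable under $\triangleleft$-multiplication on either side by elements of $\PL$. Writing $\equiv$ for congruence modulo $\calJ$, we claim that
\begin{equation}\label{eq:key}
u\triangleleft v\equiv\frac{|u|}{|u|+|v|}\,[u,v]\qquad\text{for all } u,v\in\Lie .
\end{equation}
The difference of the two sides is $\frac{|u||v|}{|u|+|v|}\,\sigma(u,v)$, where $\sigma$ is the symmetric pairing
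\[
\sigma(u,v)=\frac{u\triangleleft v}{|u|}+\frac{v\triangleleft u}{|v|},
\]
so \eqref{eq:key} says that $\sigma(u,v)\equiv0$.

We argue by induction on the total arity. Fix a set $I$ of cardinality $n\ge2$, and assume \eqref{eq:key} in arities less than $n$ (an empty assumption if $n=2$). For Lie elements $u,v,w$ whose sets of indices partition $I$, the identity \eqref{eq:prelie} and the induction hypothesis give
\[
\frac{u\triangleleft[v,w]}{|u|}
=\frac{(u\triangleleft v)\triangleleft w-(u\triangleleft w)\triangleleft v}{|u|}
\equiv\frac{[u,v]\triangleleft w}{|u|+|v|}+\frac{[w,u]\triangleleft v}{|w|+|u|},
\]
and therefore
\[
\sigma(u,[v,w])\equiv
\frac{[u,v]\triangleleft w}{|u|+|v|}+\frac{[v,w]\triangleleft u}{|v|+|w|}+\frac{[w,u]\triangleleft v}{|w|+|u|}.
\]
The right-hand side is invariant under cyclic permutations of $u,v,w$. Hence
\[
\sigma(u,[v,w])\equiv\sigma(w,[u,v])=\sigma([u,v],w),
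\]
so $\sigma$ satisfies the relations \eqref{eq:cyclie} of $\CL(I)$ modulo $\calJ$.

Now let $u,v$ be Lie elements whose sets of indices partition $I$. We have just seen that the coset of $\sigma(u,v)$ depends only on $c=(u,v)\in\CL(I)$. Thus $\sigma(u,v)\equiv\sigma(a_i,c_i)$ for every $i\in I$. Averaging over $i$ and using \eqref{eq:lambda}, we obtain
\[
\sigma(u,v)\equiv\frac1n\sum_{i\in I}\left(a_i\triangleleft c_i+\frac{c_i\triangleleft a_i}{n-1}\right)=\frac{\lambda(c)}{n-1}\equiv0,
\]
which proves \eqref{eq:key}.

\medskip

\textsl{Step three: surjectivity.}
The subspecies $\Lie+\calJ$ contains the variables, and by \eqref{eq:key} it is closed under $\triangleleft$. Therefore $\PL=\Lie+\calJ$. The image of $\Phi$ is spanned by the elements $\ell(p_1,\ldots,p_k)$ with $\ell\in\Lie$ and $p_1,\ldots,p_k\in\calP$, so it contains $\Lie$ and is stable under $f\mapsto f\circ_j z$ for $z\in\calZ$. Since $|z|\ge2$, the arity of $f$ is less than that of $f\circ_j z$. By induction on arity, the image of $\Phi$ is all of $\PL$.

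\medskip

\textsl{Step four: comparing dimensions.}
The exponential generating series of $\Lie$ is $-\log(1-x)$, and that of $\CL$ is
\[
\sum_{n\ge2}\frac{x^n}{n(n-1)}=x+(1-x)\log(1-x).
\]
The operad $\calT(\CL)$ is the direct sum of the span of its unit and $\CL\circ\calT(\CL)$, so its series $t$ satisfies $t=x+t+(1-t)\log(1-t)$. For the series $y=-\log(1-t)$ of $\Lie\circ\calT(\CL)$, this means that $x=ye^{-y}$. Lagrange inversion gives $y=\sum_{n\ge1}n^{n-1}x^n/n!$, which is the series of $\PL$. The surjection $\Phi$ is therefore an isomorphism.

The restrictions of $\Phi$ to $\CL$ and to $\calT(\CL)$ are then injective, with images $\calZ$ and $\calP$. This proves the first two assertions. It also identifies $\Phi$ with the natural map $\Lie\circ\calP\to\PL$, which proves the third.
\end{proof}

\begin{remark}\label{rem:Y}
Let $\calQ$ be the suboperad generated by the whole of $\calY$. Besides the isomorphism $\PL\cong\Lie\circ\calT(\CL)$, Theorem~1 of \cite{D} (we refer to the arXiv version) asserts that $\calY\cong\CL$, that $\calQ$ is a free operad, and that the Lie subalgebra generated by $\calQ$ is free and equal to $\PL$. The last assertion follows from Theorem~\ref{th:main}, since $\calQ$ contains the free generators $\calP$. The first two are false, so a change of generators cannot be avoided.

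Indeed, the image of $a_i\bullet(a_j\triangleleft a_k)$ in $\Ass(3)$ is $(1+\rho)(a_ia_ja_k)$, where $\rho$ is the cyclic rotation of words. As $\rho^3=1$, the operator $1+\rho$ is invertible, so these six elements of $\PL(3)$ are linearly independent. Their span is also spanned by the three elements $a_i\bullet[a_j,a_k]$ and the three elements $a_i\bullet(a_j\bullet a_k)$ with $j<k$. Hence $\dim\calQ(3)=6$ and $\dim\calY(3)=3$, whereas $\dim\CL(3)=1$. In particular, the surjection $\CL\twoheadrightarrow\calY$ used in step six of \cite{D} does not exist.

If $\calQ$ were free, it would thus have one binary and three ternary generators. Counting trees with five labelled leaves and zero, one or two ternary vertices, all other vertices being binary, we would get
\[
\dim\calQ(5)\ge105+105\cdot3+10\cdot3^2=510 .
\]
However, $\calQ(5)$ lies in the span of the products $f\bullet g$ with $f,g\in\PL$, whose dimension is at most $5\cdot1\cdot64+10\cdot2\cdot9=500$.
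\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP}
Mahdi J.~Hasan Al-Kaabi, Dominique Manchon, and Fr\'ed\'eric Patras.
\newblock Monomial bases and pre-Lie structure for free Lie algebras.
\newblock arXiv:1708.08312.

\bibitem{BLi}
Nantel Bergeron and Muriel Livernet.
\newblock A combinatorial basis for the free Lie algebra of the labelled rooted trees.
\newblock {\em J. Lie Theory}, 20(1):3--15, 2010.

\bibitem{BLo}
Nantel Bergeron and Jean-Louis Loday.
\newblock The symmetric operation in a free pre-Lie algebra is magmatic.
\newblock {\em Proc. Amer. Math. Soc.}, 139(5):1585--1597, 2011.

\bibitem{C1}
Fr\'ed\'eric Chapoton.
\newblock Free pre-Lie algebras are free as Lie algebras.
\newblock {\em Canad. Math. Bull.}, 53(3):425--437, 2010.

\bibitem{C2}
Fr\'ed\'eric Chapoton.
\newblock Fine structures inside the PreLie operad.
\newblock {\em Proc. Amer. Math. Soc.}, 141(11):3723--3737, 2013.

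\bibitem{CL}
Fr\'ed\'eric Chapoton and Muriel Livernet.
\newblock Pre-Lie algebras and the rooted trees operad.
\newblock {\em Internat. Math. Res. Notices}, (8):395--408, 2001.

\bibitem{D}
Vladimir Dotsenko.
\newblock Fine structures inside the pre-Lie operad revisited.
\newblock {\em J. Comb. Algebra}, 10(3/4):365--373, 2026. arXiv:2306.08425.

\bibitem{Dr}
V.~G. Drinfeld.
\newblock On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$.
\newblock {\em Leningrad Math. J.}, 2(4):829--860, 1991.

\bibitem{F}
Lo\"ic Foissy.
\newblock Finite-dimensional comodules over the Hopf algebra of rooted trees.
\newblock {\em J. Algebra}, 255(1):89--120, 2002.

\bibitem{GK}
E.~Getzler and M.~M. Kapranov.
\newblock Cyclic operads and cyclic homology.
\newblock In {\em Geometry, topology, \& physics}, pages 167--201. Int. Press, Cambridge, MA, 1995.

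\bibitem{K}
Maxim Kontsevich.
\newblock Formal (non)commutative symplectic geometry.
\newblock In {\em The Gelfand Mathematical Seminars, 1990--1992}, pages 173--187. Birkh\"auser, Boston, MA, 1993.

\bibitem{L}
Paul Laubie.
\newblock Combinatorics of pre-Lie products sharing a Lie bracket.
\newblock arXiv:2309.05552.

\bibitem{LV}
Jean-Louis Loday and Bruno Vallette.
\newblock {\em Algebraic operads}, volume 346 of {\em Grundlehren der mathematischen Wissenschaften}.
\newblock Springer, Heidelberg, 2012.

\bibitem{S}
John Scheuneman.
\newblock Affine structures on three-step nilpotent Lie algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 46:451--454, 1974.

\end{thebibliography}

\end{document}
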